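# Bifold algebras and algebraic dual adjunctions: a proof from the Yoneda lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucyshyn-Wright proved that the 2-category of dual adjunctions between enriched algebraic categories is biequivalent to the category of bifold algebras. We give a short, self-contained proof that uses only the Yoneda lemma and formal properties of ends. It needs neither finite limits in the base nor a left adjoint to the forgetful functor, both of which were previously assumed. The same method gives his classification of stable dual adjunctions.

## 1. Introduction

**Known results.** Freyd [F] showed that a dual adjunction between two varieties is given by a set with two commuting algebra structures. Pultr [P] and Isbell [I] extended this to more general theories.

Lucyshyn-Wright [L, Theorem 7.4] proved an enriched version in which the theories vary: dualization is a biequivalence
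$$\mathsf{Dualn}:\mathsf{BAlg}\longrightarrow\mathsf{ADA}$$
from bifold algebras to algebraic dual adjunctions. He assumes that the base $\mathcal V$ has finite limits and that the system of arities is *amenable*. This means that the algebras of each theory form a $\mathcal V$-category whose forgetful functor has a left adjoint. To my knowledge, his is the only previous proof.

**What is new.** We prove the same theorem, for the same 2-functor, assuming only that the algebras of each theory form a $\mathcal V$-category. Section 5 shows that this hypothesis is strictly weaker.

The main simplification is to avoid strictifying the categories of algebras. We regard the forgetful functor $G$ as an object of a category of representable functors. A functor over $\mathcal V$ then becomes an algebra whose carrier is isomorphic to $G$. One elementary lemma extracts from this algebra both a morphism of theories and the comparison 2-cell, together with their uniqueness. The same lemma handles commutants.

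| Task | In [L] | Here |
|---|---|---|
| Recovering morphisms of theories | Normal algebras, the structure–semantics and strict monadicity theorems of [LP], discrete isofibrations, and an auxiliary biequivalence (2.2.8–2.2.11) | Lemma 1, applied to $G$ |
| Functoriality of dualization | Three op-fibred categories, a pullback, a lax transformation, and the 2-functoriality of the Grothendieck construction (§6, 7.1–7.2) | Formula (4) and a one-line check |
| The stable case | Cross-morphisms and the commutant theory of [LB, §§9–11] | Lemma 1, twice more |

**Credit.** Recovering a theory from its forgetful functor is Lawvere's idea [Law]. See [LP, §4] for a strict enriched version, and [ARV, Appendix C] for functors over $\mathbf{Set}$ up to isomorphism. Lemma 1 is a form of the universal property of the full algebra on an object [LB, §3]. The two Yoneda computations at the end of Section 3 also underlie [L, 3.4 and 7.3], and the first goes back to Freyd. We use no result of these works. Our only external inputs are the textbook facts in §2.1.

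## 2. Definitions and statement

Let $\mathcal V$ be a symmetric monoidal closed category, with unit $I$ and internal hom $[-,-]$. Categories, functors, adjunctions and naturality are $\mathcal V$-enriched. The exceptions are the ordinary categories and 2-categories named in sans-serif type, and the functors between them. Categories may be large. The definitions in §§2.2–2.4 are those of [L].

### 2.1. Standard facts

We use the following facts from [K, Chapters 1–3].

**(Y) Yoneda.** For $F:\mathcal C\to\mathcal V$, the end $\int_x[\mathcal C(c,x),Fx]$ exists and is isomorphic to $Fc$, naturally in $c$ and $F$. In particular, natural families $\mathcal C(c,x)\to Fx$ correspond to elements $I\to Fc$, by evaluation at the identity. If $c$ and $F$ depend functorially on a parameter, the family is natural in that parameter if and only if the element is.

**(T) Transposition.** A class $\mathcal C$ of functors $\mathcal K\to\mathcal V$ for which all ends $\int_k[Fk,F'k]$ exist is a category, with these ends as hom-objects. Functors $\mathcal U\to\mathcal C$ correspond to functors $\mathcal K\otimes\mathcal U\to\mathcal V$ whose partial functors on $\mathcal K$ lie in $\mathcal C$. Natural transformations correspond likewise.

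**(E) Ends and powers.** Representable functors preserve ends and powers (cotensors), and iterated ends may be interchanged. In particular, a functor $\mathcal U\to\mathcal C$ as in (T) preserves a power if it does so after evaluation at every $k$.

### 2.2. Theories and algebras

Fix a full subcategory $\mathcal J\subseteq\mathcal V$ containing $I$ and closed under $\otimes$. From now on, *power* means power by an object of $\mathcal J$. In $\mathcal J^{op}$, the object $J\otimes K$ is the $J$-th power of $K$. In particular, the isomorphism $J\cong\mathcal J^{op}(J,I)$ exhibits $J$ as the $J$-th power of $I$.

A *theory* is a category $\mathcal T$ with an identity-on-objects, power-preserving functor $\tau:\mathcal J^{op}\to\mathcal T$. A *morphism of theories* is a functor $M$ with $M\tau=\tau$. Since $\tau$ supplies all powers in $\mathcal T$, a functor $F$ on $\mathcal T$ preserves powers if and only if $F\tau$ does. Hence morphisms of theories preserve powers.

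A *$\mathcal T$-algebra in $\mathcal C$* is a power-preserving functor $\mathcal T\to\mathcal C$. When $\mathcal C$ is not mentioned, it is $\mathcal V$. Our only hypothesis is the following.

> **(H)** For every theory $\mathcal T$ and all $\mathcal T$-algebras $A,A'$, the end $\int_{J\in\mathcal T}[AJ,A'J]$ exists in $\mathcal V$.

Thus the $\mathcal T$-algebras form a category $\operatorname{Alg}\mathcal T$, with forgetful functor $GA=AI$. A morphism $M:\mathcal T_2\to\mathcal T_1$ induces $M^*:\operatorname{Alg}\mathcal T_1\to\operatorname{Alg}\mathcal T_2$ by $M^*A=AM$, and $GM^*=G$.

Each $YJ=\mathcal T(J,-)$ is an algebra. Naturally in $A$, we have
$$\operatorname{Alg}\mathcal T(YJ,A)\;\cong\;AJ\;\cong\;[J,GA].\tag{1}$$
In particular, $G$ reflects isomorphisms.

### 2.3. Algebraic dual adjunctions

Categories $\mathcal A$ equipped with a functor $G:\mathcal A\to\mathcal V$ form a 2-category. A 1-cell is a functor $P$ with an isomorphism $\lambda:GP\Rightarrow G$. A 2-cell $(P,\lambda)\Rightarrow(P',\lambda')$ is a natural transformation $\alpha:P\Rightarrow P'$ with $\lambda'\circ G\alpha=\lambda$.

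Let $\mathsf{ALG}$ be the full sub-2-category on the objects equivalent to some $\operatorname{Alg}\mathcal T$. We usually suppress $\lambda$. For $M^*$ it is the identity.

The 2-category $\mathsf{ADA}$ is defined as follows.

* An object consists of $\mathcal A,\mathcal B\in\mathsf{ALG}$ and an adjunction $\nabla\dashv\Delta:\mathcal A^{op}\to\mathcal B$.
* A 1-cell $(P,Q,\varphi)$ consists of 1-cells $P:\mathcal A_1\to\mathcal A_2$ and $Q:\mathcal B_1\to\mathcal B_2$ of $\mathsf{ALG}$ and a natural family $\varphi_A:Q\Delta_1A\to\Delta_2PA$, not necessarily invertible. Composition is
$$(P',Q',\varphi')(P,Q,\varphi)=(P'P,\;Q'Q,\;\varphi'_{PA}\circ Q'\varphi_A).$$
* A 2-cell $(P,Q,\varphi)\Rightarrow(P',Q',\varphi')$ consists of 2-cells $\alpha:P'\Rightarrow P$ and $\beta:Q\Rightarrow Q'$ of $\mathsf{ALG}$ such that
$$\Delta_2(\alpha_A)\circ\varphi_A=\varphi'_A\circ\beta_{\Delta_1A}.\tag{2}$$

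The 2-cells compose componentwise, so $(\alpha,\beta)$ is invertible exactly when $\alpha$ and $\beta$ are.

### 2.4. Bifold algebras and dualization

A *bifold algebra* consists of theories $\mathcal T,\mathcal U$ and a functor $D:\mathcal T\otimes\mathcal U\to\mathcal V$ that preserves powers in each variable. By (T), (E) and (1), this is the same as a $\mathcal U$-algebra
$$E:\mathcal U\to\operatorname{Alg}\mathcal T,\qquad EK=D(-,K),$$
which we call the *transpose* of $D$.

A morphism $(M,N,g):D_1\to D_2$ consists of morphisms of theories $M:\mathcal T_2\to\mathcal T_1$ and $N:\mathcal U_2\to\mathcal U_1$ and a natural transformation $g:D_1(M\otimes N)\Rightarrow D_2$. Equivalently, $g:M^*E_1N\Rightarrow E_2$. Composition is
$$(M',N',g')(M,N,g)=(MM',\;NN',\;g'_K\circ M'^*g_K).$$
This defines a category $\mathsf{BAlg}$, which we regard as a 2-category with only identity 2-cells.

For a bifold algebra $D$, put
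$$(\Delta_DA)K=\operatorname{Alg}\mathcal T(A,D(-,K)),\qquad(\nabla_DB)J=\operatorname{Alg}\mathcal U(B,D(J,-)).$$
These are algebras by (E). Interchanging ends gives
$$\operatorname{Alg}\mathcal U(B,\Delta_DA)\cong\int_{J,K}[AJ\otimes BK,D(J,K)]\cong\operatorname{Alg}\mathcal T(A,\nabla_DB).\tag{3}$$
So $\nabla_D\dashv\Delta_D$ is an object $\mathsf{Dualn}\,D$ of $\mathsf{ADA}$.

On morphisms put $\mathsf{Dualn}(M,N,g)=(M^*,N^*,\varphi^g)$. Writing $h_*$ for postcomposition with $h$, we define the $K$-component of $\varphi^g_A$ to be
$$\operatorname{Alg}\mathcal T_1(A,E_1NK)\xrightarrow{\;M^*\;}\operatorname{Alg}\mathcal T_2(M^*A,M^*E_1NK)\xrightarrow{\;(g_K)_*\;}\operatorname{Alg}\mathcal T_2(M^*A,E_2K).\tag{4}$$
Both arrows are natural in $A$ and $K$. Identities are clearly preserved. Composition is preserved because $M'^*$ is a functor:
$$(g'_K)_*\circ M'^*\circ(g_K)_*\circ M^*=(g'_K\circ M'^*g_K)_*\circ(MM')^*.$$
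Thus $\mathsf{Dualn}$ is a 2-functor. It is the one in [L], since the formulas in [L, 6.9 and 7.1] combine to give (4).

**Theorem.** *Assume (H). Then $\mathsf{Dualn}:\mathsf{BAlg}\to\mathsf{ADA}$ is a biequivalence. More precisely:*

1. *Every object of $\mathsf{ADA}$ is equivalent to some $\mathsf{Dualn}\,D$.*
2. *For every 1-cell $p:\mathsf{Dualn}\,D_1\to\mathsf{Dualn}\,D_2$ there is exactly one pair consisting of a morphism $m:D_1\to D_2$ and a 2-cell $p\Rightarrow\mathsf{Dualn}\,m$. This 2-cell is invertible.*

Part 2 says that $\mathsf{Dualn}$ is an equivalence on each hom-category. Existence and invertibility give essential surjectivity. Uniqueness, applied to $p=\mathsf{Dualn}\,m'$, gives full faithfulness.

## 3. The proof

**Lemma 1.** *Let $\mathcal U,\mathcal S$ be theories, let $E:\mathcal U\to\mathcal C$ and $Z:\mathcal S\to\mathcal C$ be algebras, and let $f:EI\to ZI$ be an isomorphism.*

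*(a) There is exactly one natural $e:E\tau\Rightarrow Z\tau$ with $e_I=f$, and it is invertible.*

*(b) If $Z$ is fully faithful, there is exactly one pair consisting of a morphism of theories $N:\mathcal U\to\mathcal S$ and a natural $e:E\Rightarrow ZN$ with $e_I=f$. This $e$ is invertible. Moreover, $N$ is an isomorphism if and only if $E$ is fully faithful.*

*Proof.* (a) Since $E$ and $Z$ preserve powers, the action of $\mathcal J^{op}(J,I)\cong J$ gives isomorphisms
$$\mathcal C(x,EJ)\cong[J,\mathcal C(x,EI)],\qquad\mathcal C(x,ZJ)\cong[J,\mathcal C(x,ZI)],$$
natural in $x\in\mathcal C$ and $J\in\mathcal J^{op}$. A natural $e$ commutes with this action, so $\mathcal C(x,e_J)$ must correspond to $[J,\mathcal C(x,f)]$. Conversely, by (Y), this prescription defines a natural isomorphism with $e_I=f$.

(b) Since $N\tau=\tau$ is required, the components of $e$ must be those of (a). They are natural on $\mathcal U$ exactly when $N$ acts on homs as
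$$\mathcal U(J,K)\xrightarrow{\;E\;}\mathcal C(EJ,EK)\xrightarrow{\;\mathcal C(e_J^{-1},\,e_K)\;}\mathcal C(ZJ,ZK)\xrightarrow{\;Z^{-1}\;}\mathcal S(J,K).$$
Each arrow respects composition and identities, so this defines an identity-on-objects functor $N$. The naturality in (a) says that $N\tau=\tau$. The last two arrows are invertible, which gives the final assertion. ∎

**Lemma 2.** *For every 1-cell $(P,\lambda):\operatorname{Alg}\mathcal T_1\to\operatorname{Alg}\mathcal T_2$ of $\mathsf{ALG}$, there is exactly one pair consisting of a morphism of theories $M:\mathcal T_2\to\mathcal T_1$ and a 2-cell $P\Rightarrow M^*$.*

*Proof.* The representable functors $\operatorname{Alg}\mathcal T_1\to\mathcal V$ form a category $\mathcal C$, whose hom-objects exist by (Y). Put
$$(ZJ)(A)=AJ\quad(J\in\mathcal T_1),\qquad(EJ)(A)=(PA)J\quad(J\in\mathcal T_2).$$
By (1), $ZJ$ is represented by $YJ$. So is $EJ$, because
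$$(PA)J\cong[J,GPA]\cong[J,GA]\cong AJ$$
naturally in $A$.

By (T) we obtain functors $Z:\mathcal T_1\to\mathcal C$ and $E:\mathcal T_2\to\mathcal C$. They are algebras by (E), since evaluating them at $A$ gives the algebras $A$ and $PA$. The functor $Z$ is fully faithful, being isomorphic to a composite of two Yoneda embeddings.

Now $\lambda$ is an isomorphism $EI\to ZI$. By (T), a 2-cell $P\Rightarrow M^*$ is precisely a natural $e:E\Rightarrow ZM$ with $e_I=\lambda$. Apply Lemma 1(b). ∎

**Lemma 3.** *A 1-cell $p=(P,Q,\varphi)$ of $\mathsf{ADA}$ is an equivalence if $P$ and $Q$ are equivalences in $\mathsf{ALG}$ and $\varphi$ is invertible.*

*Proof.* Choose pseudo-inverses $P',Q'$ and invertible 2-cells $\alpha:1\Rightarrow PP'$ and $\beta:QQ'\Rightarrow1$ in $\mathsf{ALG}$. As $Q$ is fully faithful, the equation
$$\Delta_2(\alpha_A)\circ\varphi_{P'A}\circ Q\psi_A=\beta_{\Delta_2A}$$
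defines a natural isomorphism $\psi_A:Q'\Delta_2A\to\Delta_1P'A$. By (2), this equation says that $pp'\cong1$ for $p'=(P',Q',\psi)$.

The same argument applies to $p'$, giving $p'p''\cong1$ for some $p''$. Then $p\cong pp'p''\cong p''$, so $p'p\cong1$. ∎

**Proof of part 1.** Let $X=(\nabla\dashv\Delta:\mathcal A^{op}\to\mathcal B)$. Choose equivalences $P:\operatorname{Alg}\mathcal T\to\mathcal A$ and $Q:\operatorname{Alg}\mathcal U\to\mathcal B$ in $\mathsf{ALG}$, and a pseudo-inverse $Q'$ of $Q$. Then $\Delta'=Q'\Delta P^{op}$ has a left adjoint $\nabla'$.

Define $E:\mathcal U\to\operatorname{Alg}\mathcal T$ by $EK=\nabla'YK$. Naturally in $A$ and $K$,
$$(\Delta'A)K\cong\operatorname{Alg}\mathcal U(YK,\Delta'A)\cong\operatorname{Alg}\mathcal T(A,EK).\tag{5}$$
Thus every $\operatorname{Alg}\mathcal T(A,E-)$ preserves powers, which means that $E$ does. So $E$ is the transpose of a bifold algebra $D$, and (5) says that $\Delta_D\cong\Delta'$.

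This gives an isomorphism $\varphi:Q\Delta_D\cong\Delta P^{op}$. By Lemma 3, $(P,Q,\varphi):\mathsf{Dualn}\,D\to X$ is an equivalence. ∎

**Proof of part 2.** Let $p=(P,Q,\varphi)$. We seek $(M,N,g)$ and 2-cells $\alpha:M^*\Rightarrow P$ and $\beta:Q\Rightarrow N^*$ satisfying (2).

Any such $\alpha$ and $\beta$ are invertible, because $G\alpha$ and $G\beta$ are invertible and $G$ reflects isomorphisms. Lemma 2 therefore gives exactly one choice of $(M,\alpha)$ and of $(N,\beta)$. Equation (2) then reads
$$\varphi^g_A=\Delta_2(\alpha_A)\circ\varphi_A\circ\beta_{\Delta_1A}^{-1}.$$
By (T), the right side is a family
$$\operatorname{Alg}\mathcal T_1(A,E_1NK)\longrightarrow\operatorname{Alg}\mathcal T_2(M^*A,E_2K)$$
natural in $A$ and $K$. Its domain is representable in $A$. By (Y), it has the form (4) for exactly one family $g_K:M^*E_1NK\to E_2K$, and this family is natural in $K$. ∎

This completes the proof of the theorem.

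## 4. Stable dual adjunctions

We now derive the further biequivalences of [L, 11.8, 12.9, 12.11], again assuming only (H).

### 4.1. Definitions

An object of $\mathsf{ADA}$ is *right-stable* if the unit $B\to\Delta\nabla B$ is invertible whenever $B\in\mathcal B$ represents $[J,G-]$ for some $J\in\mathcal J$. It is *left-stable* if the corresponding condition holds in $\mathcal A$, and *stable* if both conditions hold.

For a $\mathcal T$-algebra $A$, let $A^J$ be the pointwise power, chosen so that $A^I=A$. Factor the power-preserving functor $J\mapsto A^J$ as an identity-on-objects functor followed by a fully faithful one:
$$\mathcal J^{op}\longrightarrow\mathcal T_A^\perp\xrightarrow{\;Z_A\;}\operatorname{Alg}\mathcal T.$$
Fully faithful functors reflect powers, so $\mathcal T_A^\perp$ is a theory and $Z_A$ is an algebra. Put $A^\perp=GZ_A$.

A $\mathcal U$-algebra $B$ with $BI=AI$ *is the commutant of $A$* if there are an isomorphism of theories $N:\mathcal U\to\mathcal T_A^\perp$ and an isomorphism $B\cong A^\perp N$ whose $I$-component is the identity. The algebra $A$ is *saturated* if it is the commutant of $A^\perp$.

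The *faces* of a bifold algebra $D$ are $D_\ell=D(-,I)=EI$ and $D_r=D(I,-)=GE$. We call $D$ *right-commutant* if $D_r$ is the commutant of $D_\ell$, *left-commutant* if $D_\ell$ is the commutant of $D_r$, and *commutant* if both hold.

Let $\langle A,A^\perp\rangle$ be the bifold algebra with transpose $Z_A$. Its faces are $A$ and $A^\perp$, so it is right-commutant. Exchanging its variables gives $\langle A^\perp,A\rangle$.

### 4.2. Classification

**Corollary 4.** *A bifold algebra $D$ is right-commutant, left-commutant or commutant if and only if $\mathsf{Dualn}\,D$ is respectively right-stable, left-stable or stable. In each case $\mathsf{Dualn}$ restricts to a biequivalence of the corresponding full sub-2-categories.*

*Proof.* Exchanging the variables of $D$ exchanges the two sides of (3), so it suffices to treat the right-hand case. We show that both conditions say that the transpose $E$ is fully faithful.

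*Commutants.* Put $A=EI$. Lemma 1(b) gives $N:\mathcal U\to\mathcal T_A^\perp$ and $e:E\cong Z_AN$ with $e_I=1$. If $E$ is fully faithful, then $N$ is an isomorphism, and $Ge$ shows that $D$ is right-commutant.

Conversely, suppose that $N'$ and $f:D_r\cong A^\perp N'$ show that $D$ is right-commutant. By Lemma 1(a), $f$ and $Ge$ have the same components, so $GZ_AN=GZ_AN'$. The evaluation functors on $\operatorname{Alg}\mathcal T$ are jointly monic on homs, and by (1) each factors through $G$ up to isomorphism. Hence $G$ is monic on homs, and $N=N'$. Thus $N$ is an isomorphism and $E$ is fully faithful.

*Stability.* In any dual adjunction, $\nabla$ acts on homs as the composite
$$\mathcal B(B',B)\longrightarrow\mathcal B(B',\Delta\nabla B)\cong\mathcal A(\nabla B,\nabla B'),\tag{6}$$
where the first arrow is postcomposition with the unit.

In $\operatorname{Alg}\mathcal U$, the functor $[K,G-]$ is represented by $YK$. For $B=YK$ and $B'=YK'$, the first arrow of (6) is, by (Y), the $K'$-component of the unit at $YK$. So $\mathsf{Dualn}\,D$ is right-stable if and only if $K\mapsto\nabla_DYK$ is fully faithful. By (Y), this functor is isomorphic to $E$.

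*Restriction.* It remains to check that stability is invariant under equivalence. Let $(P,Q,\varphi)$ have pseudo-inverse $(P',Q',\psi)$. Then $P$ and $Q$ are equivalences in $\mathsf{ALG}$. By (2), the natural families $\varphi_{P'A}\circ Q\psi_A$ and $\psi_{PA}\circ Q'\varphi_A$ are invertible. As $P'$ and $Q'$ are equivalences, $\varphi$ is both split epic and split monic.

Hence $Q\Delta_1\cong\Delta_2P^{op}$, and $P^{op}\nabla_1\cong\nabla_2Q$ by uniqueness of adjoints. The unit at $B$ is invertible exactly when (6) is invertible for all $B'$. So $Q$ preserves and reflects this property, as well as the property of representing $[J,G-]$. The same holds for $P$. ∎

Let $\mathsf{Alg}^{\cong}$ be the groupoid of pairs $(\mathcal T,A)$ with $A$ a $\mathcal T$-algebra. A morphism $(\mathcal T_1,A_1)\to(\mathcal T_2,A_2)$ consists of isomorphisms $M:\mathcal T_2\to\mathcal T_1$ and $f:M^*A_1\to A_2$. The *core* of a 2-category consists of its objects, equivalences and invertible 2-cells.

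**Corollary 5.** *The assignment $A\mapsto\mathsf{Dualn}\langle A,A^\perp\rangle$ extends to a biequivalence from $\mathsf{Alg}^{\cong}$ to the core of the right-stable dual adjunctions. It restricts to a biequivalence from the saturated algebras to the core of the stable dual adjunctions. The same holds for $A\mapsto\mathsf{Dualn}\langle A^\perp,A\rangle$, with "left-stable" in place of "right-stable".*

*Proof.* Consider the functor $D\mapsto D_\ell$, $(M,N,g)\mapsto(M,g_I)$, from the core of the right-commutant bifold algebras to $\mathsf{Alg}^{\cong}$. It sends $\langle A,A^\perp\rangle$ to $A$, so it is surjective on objects.

To see that it is fully faithful, let $(M,f):(D_1)_\ell\to(D_2)_\ell$ be given. The algebras $M^*E_1$ and $E_2$ in $\operatorname{Alg}\mathcal T_2$ are both fully faithful. Apply Lemma 1(b) to $E=E_2$, $Z=M^*E_1$ and $f^{-1}$. It gives exactly one pair of isomorphisms $N:\mathcal U_2\to\mathcal U_1$ and $g:M^*E_1N\cong E_2$ with $g_I=f$.

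So this functor is an equivalence, with inverse $A\mapsto\langle A,A^\perp\rangle$. Compose the inverse with the biequivalence of Corollary 4, restricted to cores.

By definition, $A$ is saturated exactly when $\langle A,A^\perp\rangle$ is also left-commutant. By Corollary 4, this holds exactly when its dual adjunction is stable. The final assertion follows by exchanging variables. ∎

## 5. Two remarks

**Hypothesis (H) is strictly weaker than amenability.** Let $\mathcal V$ be the cartesian closed category of sets of cardinality less than $\beth_\omega$, and let $\mathcal J$ consist of the finite sets. Then (H) holds, since the set of homomorphisms $A\to A'$ embeds in $[AI,A'I]$.

Consider the variety with a constant $0$ and $\beth_n$ operations of arity $n$ for each $n\ge1$. Impose the equations saying that an operation has value $0$ whenever two arguments coincide, or some argument is $0$ or a value of an operation. The free algebra on $n\ge1$ generators consists of $0$, the generators, and the operations applied to tuples of distinct generators. It has $\beth_n$ elements, so the theory of this variety is enriched in $\mathcal V$.

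A free algebra on $\mathbb N$ in $\mathcal V$ would have all these algebras as retracts. It would therefore have at least $\beth_\omega$ elements, which is impossible. So $G$ has no left adjoint and is not monadic, yet all the results above apply.

**The enriched Freyd theorem.** The remaining principal result of [L], Theorem 3.11, was not needed above. For completeness we recall its proof, which is essentially the one in [L].

Let $\mathcal C$ have powers and all weighted limits $\{B,E\}$, where $B$ is a $\mathcal U$-algebra in $\mathcal V$ and $E$ is a $\mathcal U$-algebra in $\mathcal C$. Send $E$ to the functor $\mathcal C^{op}\to\operatorname{Alg}\mathcal U$ given by $c\mapsto\mathcal C(c,E-)$. This functor has the left adjoint $\{-,E\}$, by the definition of a weighted limit. Every right adjoint arises in this way up to isomorphism, by (5) with $\mathcal C$ in place of $\operatorname{Alg}\mathcal T$. The assignment is fully faithful because
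$$\int_c\int_K[\mathcal C(c,EK),\mathcal C(c,E'K)]\cong\int_K\mathcal C(EK,E'K)$$
by (E) and (Y). Here, as in the statement in [L], the ends are taken in an enlargement of $\mathcal V$ if necessary. Thus $\mathcal U$-algebras in $\mathcal C$ are equivalent to right adjoints $\mathcal C^{op}\to\operatorname{Alg}\mathcal U$.
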